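\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\title[Two-weight bounds for rough singular integrals]{An elementary proof of two-weight bounds for rough homogeneous singular integrals and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p(M_sw)\to L^p(w)$ estimates of P\'erez, Rivera-R\'ios and Roncal for a rough homogeneous singular integral $T_\Omega$ and its commutators with $\BMO$ functions, with the same dependence on all parameters. The proof combines Plancherel's theorem, a Whitney decomposition and H\"older's inequality. It uses no sparse domination, no Littlewood--Paley or microlocal decomposition, and no theory of $A_p$ weights. The only property of $T_\Omega$ that is quoted is its boundedness on $L^2$.
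\end{abstract}

\maketitle

\section{Introduction and main results}

A weight is a non-negative locally integrable function on $\R^n$. Let $M$ be the Hardy--Littlewood maximal operator over cubes with sides parallel to the axes, and let $M_sw=M(w^s)^{1/s}$. C. Fefferman and E. M. Stein \cite{FS1} showed that $M$ maps $L^p(Mw)$ into $L^p(w)$ for every weight $w$ and every $1<p<\infty$. For singular integrals, $Mw$ has to be replaced by something larger, such as $M_sw$ with $s>1$. The growth of the norm as $s\to1$ then governs the estimates for $A_1$ weights. For Calder\'on--Zygmund operators, A. K. Lerner, S. Ombrosi and C. P\'erez \cite{LOP} obtained the rate $(s')^{1/p'}$, where primes denote conjugate exponents.

We are concerned with kernels that have no angular regularity. Given $\Omega\in L^\infty(\mathbb S^{n-1})$ with mean zero and $b\in\BMO$, put
\[
T_\Omega f(x)=\text{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,
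\qquad [b,T_\Omega]f=b\,T_\Omega f-T_\Omega(bf).
\]
The purpose of this paper is to give a simpler proof of the following theorem of C. P\'erez, I. P. Rivera-R\'ios and L. Roncal.

\begin{theorem}[\cite{PRR}]\label{thm:main}
Let $1<p,r<\infty$ and $0<\theta<1$. For every weight $w$,
\[
\|T_\Omega f\|_{L^p(w)}\le c_{n,p}\|\Omega\|_{L^\infty}\,\frac{(r')^{\theta/p'}}{1-\theta}\,\|f\|_{L^p(M_{r/\theta}w)}
\]
and
\[
\|[b,T_\Omega]f\|_{L^p(w)}\le c_{n,p}\|b\|_{\BMO}\|\Omega\|_{L^\infty}\,\frac{(r')^{\theta(1+1/p')}}{1-\theta}\,\|f\|_{L^p(M_{r/\theta}w)}.
\]
\end{theorem}

As usual, the estimates are proved for $f$ in the space $L^\infty_c$ of bounded functions with compact support, and they extend by density.

The proof in \cite{PRR} writes $T_\Omega$ as a series of operators with Dini-continuous kernels, following \cite{HRT}. It then uses sparse domination for these operators and their commutators, the Rubio de Francia algorithm, the Carleson embedding theorem, the sharp reverse H\"older inequality and interpolation with change of measures.

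Later proofs also rest on sparse domination. K. Li and the authors of \cite{PRR} treated $T_\Omega$ in \cite{LPRR}, using the sparse bound of \cite{CCDO}. Rivera-R\'ios \cite{R} treated the commutator, using a weak type estimate of Lerner \cite{L}. These two papers improve the growth in $s=r/\theta$ by a factor $s'$, an improvement that we do not claim here. Both depend on the microlocal decomposition of A. Seeger \cite{Se} and on the Rubio de Francia algorithm. F. Di Plinio, T. P. Hyt\"onen and Li \cite{DHL} avoid Seeger's decomposition and reach the growth in \eqref{eq:Ts} below, even for maximal truncations. They use a Littlewood--Paley decomposition and an abstract sparse domination principle. For recent work based on sparse families, including the sharp $A_2$ bound for $T_\Omega$, see \cite{HL,Wu}.

Our argument has three steps.
\begin{enumerate}
\item We cut $f$ along the level sets of $M_sw$. H\"older's inequality reduces the theorem to an estimate $L^p(dx)\to L^p(u)$ for functions supported in $F=\{M_tu\le1\}$, where $t=\sqrt s$ (Lemma \ref{lem:levels}).
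\item We have $u\le1$ on $F$, and $u$ has bounded $L^t$ averages on the Whitney cubes of $\R^n\setminus F$. So only the oscillation of $T_\Omega f$ on these cubes has to be estimated (Lemma \ref{lem:local}).
\item On a Whitney cube $Q$, only the parts of the kernel at scales $2^j\ell(Q)$, $j\ge0$, contribute. Their oscillations decay geometrically in $j$ by Plancherel's theorem (Lemma \ref{lem:decay}). Taylor's formula for $e^{i\tau b}$ carries this decay over to the commutator (Lemma \ref{lem:decayb}).
\end{enumerate}

Several ingredients have earlier sources. The Fourier estimate \eqref{eq:fourier}, and its use to control a supremum over scales by a square sum, come from J. Duoandikoetxea and J. L. Rubio de Francia \cite{DR}. Summing a slowly decaying geometric series is also the final step in \cite{HRT,PRR}. The closest relative of our operator $G_q$ is the maximal operator with local $L^q$ averages in \cite{L}. Lerner proves a weak type $(1,1)$ bound for it, whereas we need only a much easier $L^p$ bound. Lemma \ref{lem:decayb} is a real-variable version of the conjugation method of \cite{CRW}, arranged like the proof of Landau's inequality between derivatives. The sharp function argument in Lemma \ref{lem:unweighted} is J.-O. Str\"omberg's (see \cite{J}).

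For completeness we also derive the mixed bounds of \cite{PRR}. Write
\[
[w]_{A_1}=\Big\|\frac{Mw}{w}\Big\|_{L^\infty},\qquad
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q).
\]

\begin{corollary}[\cite{PRR}]\label{cor}
If $1<p<\infty$ and $[w]_{A_1}<\infty$, then
\begin{align*}
\|T_\Omega\|_{L^p(w)\to L^p(w)}&\le c_{n,p}\|\Omega\|_{L^\infty}[w]_{A_1}^{1/p}[w]_{A_\infty}^{1+1/p'},\\
\|[b,T_\Omega]\|_{L^p(w)\to L^p(w)}&\le c_{n,p}\|b\|_{\BMO}\|\Omega\|_{L^\infty}[w]_{A_1}^{1/p}[w]_{A_\infty}^{2+1/p'}.
\end{align*}
\end{corollary}

Section \ref{sec:prelim} lists the classical facts that we use. Section \ref{sec:lemmata} contains the three steps, in reverse order, and Section \ref{sec:proofs} puts them together.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $1<p<\infty$ and $a=p^{1/3}$. We write $A\lesssim B$ if $A\le c_{n,p}B$, and $\|\cdot\|_p$ is the unweighted norm. We normalize $\|\Omega\|_{L^\infty}\le1$ and $\|b\|_{\BMO}\le1$, and abbreviate $T=T_\Omega$. Treating real and imaginary parts separately, we take $b$ real. Until Section \ref{sec:proofs} we also take $b$ bounded; no constant will depend on $\|b\|_\infty$.

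\subsection{Oscillations and classical inequalities}

Let $\D$ be the family of dyadic cubes, and let $\lambda Q$ be the cube concentric with $Q$ of side $\lambda\ell(Q)$. For $1\le q<\infty$ set
\[
g_Q=\frac1{|Q|}\int_Qg,\qquad
\av{g}_{q,Q}=\Big(\frac1{|Q|}\int_Q|g|^q\Big)^{1/q},\qquad
\osc_q(g;Q)=\av{g-g_Q}_{q,Q}.
\]
The oscillation is a seminorm in $g$ and increases with $q$. It satisfies
\[
\osc_q(g;Q)\le2\av{g}_{q,Q},\qquad \av{g}_{q,Q}\le|g_Q|+\osc_q(g;Q).
\]

Besides the Hardy--Littlewood maximal theorem and the Marcinkiewicz interpolation theorem \cite[Theorem 1.3.2]{G}, we use three textbook facts.
\begin{enumerate}
\item[(a)] The operator $T$ is bounded on $L^2$ with norm at most $c_n$, and $Tg$ is the $L^2$ limit of the truncated integrals \cite{CZ}.
\item[(b)] The John--Nirenberg inequality \cite[Chapter IV]{St} gives $\osc_q(b;Q)\le c_nq$. Since $|b_{2Q}-b_Q|\le2^n$, it follows that
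\begin{equation}\label{eq:JN}
\av{b-b_Q}_{q,2^jQ}\le c_n(q+j),\qquad q\ge1,\quad j=0,1,2,\dots
\end{equation}
\item[(c)] Let $M^\#h(x)=\sup_{x\in Q\in\D}\osc_1(h;Q)$. If $h\in L^{p_0}$ for some $1<p_0\le p$, then $\|h\|_p\lesssim\|M^\#h\|_p$. This is the dyadic form of the inequality of Fefferman and Stein \cite{FS2}; see \cite[Chapter IV, \S3.6]{St}.
\end{enumerate}

\subsection{A decomposition of the kernel}

For $k\in\Z$ let
\[
K_k(x)=\frac{\Omega(x/|x|)}{|x|^n}\,\chi_{\{2^k<|x|\le2^{k+1}\}}(x).
\]
For $Q\in\D$ with $\ell(Q)=2^m$ and for $j\ge0$, define
\[
T_{Q,j}g=K_{m+j}*g,\qquad T_Qg=\sum_{j\ge0}T_{Q,j}g.
\]
Thus $T_Q$ is the truncation of $T$ at radius $\ell(Q)$, and its kernel is bounded by $|Q|^{-1}$. For $g\in L^\infty_c$ only finitely many terms of the sum are non-zero on $Q$, and
\begin{equation}\label{eq:far}
Tg=T_Qg\quad\text{a.e. on }Q,\qquad\text{if $g=0$ on $3Q$.}
\end{equation}
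The size and the support of $K_{m+j}$ give
\begin{equation}\label{eq:size}
\sup_Q|T_{Q,j}g|\lesssim\av{g}_{1,2^{j+3}Q}.
\end{equation}
Finally, an integration by parts shows that $\big|\int_1^2e^{-2\pi i\rho y}\,d\rho/\rho\big|\lesssim\min\{1,|y|^{-1}\}\le|y|^{-1/2}$ for real $y$. In polar coordinates we therefore get
\begin{equation}\label{eq:fourier}
|\widehat{K_k}(\xi)|\lesssim\int_{\mathbb S^{n-1}}|2^k\sigma\cdot\xi|^{-1/2}\,d\sigma\lesssim(2^k|\xi|)^{-1/2}.
\end{equation}

\section{Lemmata}\label{sec:lemmata}

\subsection{Decay of the oscillations}

For $j\ge0$ and $2\le q<\infty$ define the sublinear operators
\[
D_{j,q}f(x)=\sup_{x\in Q\in\D}\osc_q(T_{Q,j}f;Q),\qquad
D^b_{j,q}f(x)=\sup_{x\in Q\in\D}\osc_q\big(T_{Q,j}((b-b_Q)f);Q\big).
\]

\begin{lemma}\label{lem:decay}
There is $\alpha\in(0,1]$, depending only on $p$, such that
\[
\|D_{j,q}f\|_p\lesssim2^{-\alpha j/q}\|f\|_p.
\]
\end{lemma}

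\begin{proof}
Let first $p=q=2$. For $g\in L^2$ and $m\in\Z$, Jensen's inequality and Plancherel's theorem give
\begin{align*}
\sum_{Q\in\D:\,\ell(Q)=2^m}\int_Q|g-g_Q|^2
&\le2^{-mn}\int_{[-2^m,2^m]^n}\|g(\cdot+h)-g\|_2^2\,dh\\
&\lesssim\int_{\R^n}\min\{1,2^m|\xi|\}^2\,|\widehat g(\xi)|^2\,d\xi.
\end{align*}
Bound the supremum in $(D_{j,2}f)^2$ by a sum, and apply this inequality to $g=K_{m+j}*f$. By \eqref{eq:fourier},
\[
\|D_{j,2}f\|_2^2\lesssim2^{-j}\int_{\R^n}\sum_{m\in\Z}\min\big\{2^m|\xi|,(2^m|\xi|)^{-1}\big\}\,|\widehat f(\xi)|^2\,d\xi\lesssim2^{-j}\|f\|_2^2.
\]

For $q\ge2$ we have $\av{g}_{q,Q}\le\av{g}_{2,Q}^{2/q}\,\sup_Q|g|^{1-2/q}$. Hence \eqref{eq:size} yields both
\[
D_{j,q}f\lesssim(D_{j,2}f)^{2/q}(Mf)^{1-2/q}\qquad\text{and}\qquad D_{j,q}f\lesssim Mf.
\]
By the first bound and H\"older's inequality, $\|D_{j,q}f\|_2\lesssim2^{-j/q}\|f\|_2$. By the second, $D_{j,q}$ is bounded on each $L^{p_1}$, $1<p_1<\infty$, uniformly in $j$ and $q$. If $p\ne2$, fix $p_1$ so that $p$ lies strictly between $2$ and $p_1$, and interpolate. This proves the lemma, with $\alpha$ given by $1/p=\alpha/2+(1-\alpha)/p_1$.
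\end{proof}

\begin{lemma}\label{lem:decayb}
With the same $\alpha$,
\[
\|D^b_{j,q}f\|_p\lesssim(j+1)\,2^{-\alpha j/(2q)}\|f\|_p.
\]
\end{lemma}

\begin{proof}
Let $\tau>0$ and $Q\in\D$. Since $b$ is real, Taylor's formula gives
\[
(b-b_Q)f=\frac{e^{-i\tau b_Q}\,e^{i\tau b}f-f}{i\tau}+R_Q,\qquad |R_Q|\le\tau\,|b-b_Q|^2|f|.
\]
By \eqref{eq:size}, H\"older's inequality and \eqref{eq:JN},
\[
\sup_Q|T_{Q,j}R_Q|\lesssim\tau\,\av{b-b_Q}^2_{2a',2^{j+3}Q}\,\av{f}_{a,2^{j+3}Q}\lesssim\tau(j+1)^2\inf_QM_af.
\]
The factor $e^{-i\tau b_Q}$ is a constant of modulus one, so it does not affect oscillations. Therefore
\[
D^b_{j,q}f\lesssim\tau^{-1}\big(D_{j,q}(e^{i\tau b}f)+D_{j,q}f\big)+\tau(j+1)^2M_af.
\]
As $|e^{i\tau b}f|=|f|$ and $a<p$, Lemma \ref{lem:decay} gives
\[
\|D^b_{j,q}f\|_p\lesssim\big(\tau^{-1}2^{-\alpha j/q}+\tau(j+1)^2\big)\|f\|_p.
\]
Choose $\tau=2^{-\alpha j/(2q)}/(j+1)$.
\end{proof}

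Now put $G_qf=\sum_{j\ge0}D_{j,q}f$ and $G^b_qf=\sum_{j\ge0}D^b_{j,q}f$. For $f\in L^\infty_c$ and $Q\in\D$, the triangle inequality gives
\begin{equation}\label{eq:oscG}
\osc_q(T_Qf;Q)\le\inf_QG_qf,\qquad
\osc_q\big(T_Q((b-b_Q)f);Q\big)\le\inf_QG^b_qf.
\end{equation}
Summing the two lemmas over $j$, we obtain
\begin{equation}\label{eq:G}
\|G_qf\|_p\lesssim q\,\|f\|_p,\qquad \|G^b_qf\|_p\lesssim q^2\|f\|_p\qquad(q\ge2).
\end{equation}
We shall use these estimates together with the identity
\begin{equation}\label{eq:comm}
[b,T]f=(b-b_Q)\,Tf-T\big((b-b_Q)f\big).
\end{equation}

\subsection{Unweighted estimates}

The next lemma is classical \cite{CZ,ABKP}. We include a proof because it follows quickly from \eqref{eq:G}.

\begin{lemma}\label{lem:unweighted}
For $f\in L^\infty_c$ we have $\|Tf\|_p+\|[b,T]f\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Let $g\in L^\infty_c$ and $Q\in\D$. By \eqref{eq:far}, $Tg-T_Qg=T(g\chi_{3Q})-T_Q(g\chi_{3Q})$ on $Q$. The kernel of $T_Q$ is bounded by $|Q|^{-1}$. So, if $T$ is bounded on $L^\nu$, then
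\begin{equation}\label{eq:near}
\osc_1(Tg;Q)\le\osc_1(T_Qg;Q)+c_n\big(1+\|T\|_{L^\nu\to L^\nu}\big)\av{g}_{\nu,3Q}.
\end{equation}
With $\nu=2$ and \eqref{eq:oscG}, this gives $M^\#(Tf)\lesssim G_2f+M_2f$. Since $Tf\in L^2$, fact (c) and \eqref{eq:G} show that $T$ is bounded on $L^p$ for $p>2$. The transpose of $T$ is an operator of the same kind, so the range $p<2$ follows by duality.

We may now use \eqref{eq:near} with $\nu=a$ and $g=(b-b_Q)f$. By H\"older's inequality and \eqref{eq:JN},
\[
\av{(b-b_Q)Tf}_{1,Q}\lesssim\av{Tf}_{a,Q},\qquad \av{(b-b_Q)f}_{a,3Q}\lesssim\av{f}_{a^2,3Q}.
\]
Hence \eqref{eq:comm} and \eqref{eq:oscG} give
\[
M^\#([b,T]f)\lesssim M_a(Tf)+M_{a^2}f+G^b_2f.
\]
Here $a^2<p$, and $[b,T]f\in L^p$ because $b$ is bounded. Apply (c) and \eqref{eq:G} once more.
\end{proof}

\subsection{Functions supported where the maximal function of the weight is small}

\begin{lemma}\label{lem:local}
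Let $t>1$, let $u$ be a weight, and let $f\in L^\infty_c$ vanish outside $F=\{M_tu\le1\}$. Then
\[
\|Tf\|_{L^p(u)}\lesssim t'\,\|f\|_p,\qquad \|[b,T]f\|_{L^p(u)}\lesssim(t')^2\|f\|_p.
\]
\end{lemma}

\begin{proof}
The set $F$ is closed, and we may assume that it is not empty. Let $\mathcal W$ be the family of maximal dyadic cubes $Q$ such that $3Q\cap F=\emptyset$. These cubes partition $\R^n\setminus F$. If $Q\in\mathcal W$, then $7Q$ contains the triple of the parent of $Q$, and so it meets $F$. Thus
\[
\av{u}_{t,Q}\le7^n\quad(Q\in\mathcal W),\qquad\text{and}\qquad u\le1\quad\text{a.e. on }F.
\]

Put $q=pt'$. Suppose that $h$ and $H$ are functions with $\osc_q(h;Q)\le\inf_QH$ for all $Q\in\mathcal W$. For such $Q$, H\"older's inequality gives
\[
\int_Q|h|^pu\le|Q|\,\av{h}_{q,Q}^p\av{u}_{t,Q}\lesssim|Q|\big(|h_Q|+\inf_QH\big)^p\lesssim\int_Q\big(|h|^p+H^p\big).
\]
Summing over $\mathcal W$ and adding the integral over $F$, we get
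\begin{equation}\label{eq:hH}
\|h\|_{L^p(u)}\lesssim\|h\|_p+\|H\|_p.
\end{equation}

For $Q\in\mathcal W$, both $f$ and $(b-b_Q)f$ vanish on $3Q$. By \eqref{eq:far} we may therefore replace $T_Q$ by $T$ in \eqref{eq:oscG}. In particular, for $h=Tf$ we can take $H=G_{2q}f$. For $h=[b,T]f$, we use \eqref{eq:comm}, H\"older's inequality and \eqref{eq:JN}:
\begin{align*}
\osc_q(h;Q)&\le2\av{b-b_Q}_{2q,Q}\av{Tf}_{2q,Q}+\inf_QG^b_{2q}f\\
&\le c_nq\big(|(Tf)_Q|+\inf_QG_{2q}f\big)+\inf_QG^b_{2q}f.
\end{align*}
So we can take $H=c_nq\big(M(Tf)+G_{2q}f\big)+G^b_{2q}f$. By \eqref{eq:G} and Lemma \ref{lem:unweighted}, the right side of \eqref{eq:hH} is $\lesssim q\|f\|_p$ in the first case and $\lesssim q^2\|f\|_p$ in the second.
\end{proof}

\subsection{Summation over level sets}

The last lemma holds for general operators.

\begin{lemma}\label{lem:levels}
Let $t>1$ and let $S$ be a bounded linear operator on $L^2$. Assume that
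\[
\|Sf\|_{L^p(u)}\le A\|f\|_p
\]
whenever $u$ is a weight and $f\in L^\infty_c$ vanishes outside $\{M_tu\le1\}$. Then, for every weight $w$ and every $f\in L^\infty_c$,
\[
\|Sf\|_{L^p(w)}\lesssim A\,(t')^{1/p'}\|f\|_{L^p(M_{t^2}w)}.
\]
\end{lemma}

\begin{proof}
Let $v=M_{t^2}w$. We may assume that neither $w$ nor $f$ is zero a.e., and that the right side is finite. Then $v>0$ everywhere, $w^{t^2}$ is locally integrable, and $f=0$ a.e. on $\{v=\infty\}$. For $k\in\Z$ set
\[
f_k=f\chi_{\{2^{k-1}<v\le2^k\}},\qquad y_k=2^{-k}w,\qquad u_k=\tfrac12(1+y_k^t).
\]
On $\{v\le2^k\}$ we have $M_tu_k\le\frac12\big(1+(2^{-k}v)^t\big)\le1$. Hence, by hypothesis,
\begin{equation}\label{eq:fk}
\int_{\R^n}|Sf_k|^pu_k\le A^p\|f_k\|_p^p.
\end{equation}
Since $f=\sum_kf_k$ in $L^2$, we have $|Sf|\le\sum_k|Sf_k|$ a.e. H\"older's inequality for sums then gives
\[
|Sf|\,w^{1/p}\le\Big(\sum_k2^k|Sf_k|^pu_k\Big)^{1/p}\Big(\sum_k\Big(\frac{y_k}{u_k}\Big)^{p'-1}\Big)^{1/p'}.
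\]
At a point where $0<w<\infty$, the numbers $y_k$ form a geometric progression of ratio $1/2$, and $y_k/u_k\le2\min\{y_k,y_k^{1-t}\}$. Splitting the last sum according to whether $y_k\le1$ or $y_k>1$, we find
\[
\sum_k\Big(\frac{y_k}{u_k}\Big)^{p'-1}\lesssim\sum_{l\ge0}2^{-l(p'-1)}+\sum_{l\ge0}2^{-l(t-1)(p'-1)}\lesssim1+\frac1{t-1}=t'.
\]
Where $w=0$ the sum vanishes. Taking $p$-th powers, integrating and using \eqref{eq:fk}, we conclude that
\[
\int_{\R^n}|Sf|^pw\lesssim A^p(t')^{p/p'}\sum_k2^k\|f_k\|_p^p\le2A^p(t')^{p/p'}\int_{\R^n}|f|^pv.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $s>1$ and $t=\sqrt s$, so that $t'=(s+t)/(s-1)\le2s'$. By Lemma \ref{lem:local}, we may apply Lemma \ref{lem:levels} to $S=T$ with $A\lesssim t'$, and to $S=[b,T]$ with $A\lesssim(t')^2$. For all $f\in L^\infty_c$ this gives
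\begin{align}
\|Tf\|_{L^p(w)}&\lesssim(s')^{1+1/p'}\|f\|_{L^p(M_sw)},\label{eq:Ts}\\
\|[b,T]f\|_{L^p(w)}&\lesssim(s')^{2+1/p'}\|f\|_{L^p(M_sw)}.\label{eq:Cs}
\end{align}

If $b$ is unbounded, apply \eqref{eq:Cs} to $b^N=\max\{-N,\min\{b,N\}\}$, which satisfies $\|b^N\|_{\BMO}\le2\|b\|_{\BMO}$. Since $b^Nf\to bf$ in $L^2$, we have $[b^N,T]f\to[b,T]f$ a.e. along a subsequence. Fatou's lemma then gives \eqref{eq:Cs} for $b$.

Finally, take $s=r/\theta$. Then
\[
\frac1{s'}=1-\frac\theta r=(1-\theta)+\frac{\theta}{r'}.
\]
The right side is at least $1-\theta$. By the weighted arithmetic--geometric mean inequality, it is also at least $(r')^{-\theta}$. Thus $s'\le(1-\theta)^{-1}$ and $s'\le(r')^\theta$. In \eqref{eq:Ts} and \eqref{eq:Cs}, use the first bound for one factor $s'$ and the second for the remaining power. Undoing the normalization of $\Omega$ and $b$, we obtain both inequalities of the theorem. \qed

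\subsection{Proof of Corollary \ref{cor}}

The sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HP}, which is needed only here, states that $\av{w}_{s,Q}\le2w_Q$ for every cube $Q$ when $s=1+1/(\tau_n[w]_{A_\infty})$. Here $\tau_n$ is a dimensional constant. For this $s$ we have $s'\lesssim[w]_{A_\infty}$ and $M_sw\le2Mw\le2[w]_{A_1}w$ a.e. Insert these bounds in \eqref{eq:Ts} and \eqref{eq:Cs}. \qed

\begin{thebibliography}{99}

\bibitem{ABKP} J. \'Alvarez, R. J. Bagby, D. S. Kurtz and C. P\'erez, \emph{Weighted estimates for commutators of linear operators}, Studia Math. 104 (1993), 195--209.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956), 289--309.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017), 1255--1284.

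\bibitem{DHL} F. Di Plinio, T. P. Hyt\"onen and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, Ann. Inst. Fourier 70 (2020); arXiv:1706.09064.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{FS1} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FS2} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{HL} P. Honz\'ik and A. K. Lerner, \emph{The sharp power of the $A_2$ characteristic for rough homogeneous singular integrals}, arXiv:2612.32143.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013), 777--818.

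\bibitem{HRT} T. P. Hyt\"onen, L. Roncal and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. 218 (2017), 133--164.

\bibitem{J} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978), 263--270.

\bibitem{L} A. K. Lerner, \emph{A weak type estimate for rough singular integrals}, Rev. Mat. Iberoam. 35 (2019); arXiv:1705.07397.

\bibitem{LOP} A. K. Lerner, S. Ombrosi and C. P\'erez, \emph{$A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. 16 (2009), 149--156.

\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'ios and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019); arXiv:1701.05170.

\bibitem{PRR} C. P\'erez, I. P. Rivera-R\'ios and L. Roncal, \emph{$A_1$ theory of weights for rough homogeneous singular integrals and commutators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019); arXiv:1607.06432.

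\bibitem{R} I. P. Rivera-R\'ios, \emph{Improved $A_1-A_\infty$ and related estimates for commutators of rough singular integrals}, Proc. Edinb. Math. Soc. 61 (2018); arXiv:1705.09981.

\bibitem{Se} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, arXiv:2609.03751.

\end{thebibliography}

\end{document}
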